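\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\CC}{\mathbb C}
\newcommand{\LL}{\mathcal L}
\newcommand{\ov}{\overline}
\newcommand{\ot}{\otimes}
\newcommand{\Cas}{\mathop{\rm Cas}}
\newcommand{\fin}{\hfill$\Box$\medskip}
\begin{document}
\thispagestyle{empty}
\begin{center}
\Large{CLASSIFICATION OF COVARIANT BRAIDED\\
DIFFERENTIAL BIALGEBRAS\\ WITH ADDITIVE COPRODUCT}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\begin{center}
ABSTRACT
\end{center}

We determine when the Wess-Zumino complex built on the $R$-matrix of an
irreducible representation of a Drinfeld-Jimbo quantum group ($q$ not a
root of unity) is a covariant braided bialgebra with additive coproduct.
This happens precisely for the bosonic and fermionic rectangular quantum
matrices, hyperplanes included, and then there are exactly four
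braidings. Among the quantum Euclidean spaces of dimension $N\ge3$, only
$N=4$ qualifies. The same method shows that the exterior algebra of an
irreducible quantum flag manifold other than a Grassmannian is not the
Nichols algebra of any covariant braiding. This disproves a conjecture
of Krutov, \'O~Buachalla and Strung.

\pagebreak

{\bf 1.} A solution of the Yang-Baxter equation supplies a quantum space
with two basic structures. The first is the {\em differential complex}
of Wess and Zumino~\cite{WZ}, which exists for the orthogonal quantum
spaces~\cite{CSW} as well as for the linear ones. The second is Majid's
{\em coaddition}~\cite{Maj-add}, a braided coproduct on the coordinates
which plays the part of translations. Neither of them, taken alone,
needs the Hecke condition.

Isaev and Vladimirov~\cite{IV} asked whether the two can be merged, for
an arbitrary $R$-matrix, into a differential bialgebra in the sense of
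Brzezi\'nski~\cite{Br}. They found four suitable braidings for the Hecke
hyperplanes and four for the braided matrices. Vladimirov~\cite{Vl}
found four for the square quantum matrices, and showed that the list for
the hyperplanes is complete within a homogeneous Ansatz. Aziz and
Majid~\cite{AM} later used a structure of this kind to build calculi on
inhomogeneous quantum groups. All these constructions start from a Hecke
matrix. The theory of Bespalov and Drabant~\cite{BD} contains a braided
version of Brzezi\'nski's theorem, as conjectured in~\cite{IV}, but does
not decide the question (see Section~3). In the orthogonal case there is
a negative indication: the calculi on inhomogeneous groups constructed
in~\cite{As} deform the classical one only for special values of the
parameters. We know of no general obstruction in the literature.

In this letter we answer the question for the $R$-matrices of all
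irreducible representations of the Drinfeld-Jimbo quantum groups, in all
normalizations. Let $\Omega$ be the differential complex and $W$ the span
of its generators $x,dx$. As in~\cite{IV}, put $a\ot1\equiv a$ and
$1\ot a\equiv a'$. We say that a braiding $\Psi$ defines a {\em
coaddition on} $\Omega$ if the following conditions hold:

$\alpha$) the rules $ab'=a\ot b$, $a'b=\Psi(a\ot b)$ make
$\Omega\ot\Omega$ an associative algebra with the two copies of $\Omega$
as subalgebras, and $\Psi$ commutes with the quantum group, preserves
the degree of forms and maps $W\ot W$ into itself;

$\beta$) the formula $\Delta(y)=y+y'$, $y\in W$, extends to a
coassociative algebra map;

$\gamma$) $\Delta d=d\Delta$, where
$d(ab')=da\,b'+(-1)^{|a|}a\,db'$.

\noindent
The last requirement in $\alpha$) is met by every braiding which respects
the counit and the total degree. We find all coadditions in Theorem~1,
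stated in Section~2 and proved in Sections~3--6. In Section~7 the same
technique settles, in the negative, a conjecture of~\cite{KOS} on quantum
exterior algebras.

\vspace{.3cm}

{\bf 2.} Let $\g$ be a complex semisimple Lie algebra and $U=U_q(\g)$ its
quantization, with generators $e_i,f_i,K_i$ and coproduct
$$ e_i\mapsto e_i\ot1+K_i\ot e_i\,,\quad
f_i\mapsto f_i\ot K_i^{-1}+1\ot f_i\,,\quad K_i\mapsto K_i\ot K_i\,. $$
Each simple factor may have its own parameter $q$, and no parameter is a
root of unity. Short roots have square length 2, and
$q_i=q^{(\alpha_i,\alpha_i)/2}$.

Let $V$ be a nontrivial finite-dimensional irreducible $U$-module (of
type~1) with highest vector $v$ and highest weight $\mu=(\mu_i)$. The same
letter denotes the corresponding $\g$-module. A node $i$ of the Dynkin
diagram is {\em marked} if $\mu_i>0$, and we put $p_i=q_i^{\mu_i}$. A
vector of weight $k\mu-\beta$ in $V^{\ot k}$ has {\em depth} $\beta$. The
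height of $\beta=\sum n_i\alpha_i$ is $\sum n_i$. An operator $X$ on
$V\ot V$ is {\em covariant} if it commutes with $U$. We write
$$ X_1\equiv X\ot1\,,\qquad X_2\equiv1\ot X\,,\qquad
\ov X\equiv X^{-1}, $$
and $P$ stands for the permutation.

Let $M$ be any nonzero multiple of the braid form $\hat R$ of the
$R$-matrix of $V$. Define $t$ by $M(v\ot v)=t\,v\ot v$, and put
$Q=t\ov M$. We use the following standard facts~\cite{Ja,KS}. Tensor
products of $U$-modules decompose as for $\g$. The matrix $M$ is
covariant, and for every covariant $X$
\begin{equation}
M_1M_2X_1=X_2M_1M_2\,,\qquad M_2M_1X_2=X_1M_2M_1\,. \label{nat}
\end{equation}
If $b\in V$ has depth $\sum n_i\alpha_i$ and $\kappa_b=\prod p_i^{n_i}$,
then
\begin{equation}
\begin{array}{l}
Q(v\ot b)=\kappa_b\,b\ot v\,,\\[3pt]
Q(b\ot v)=\kappa_b\bigl(v\ot b-\sum_i(q_i-q_i^{-1})\,f_iv\ot e_ib
+\dots\bigr)\,,
\end{array} \label{tri}
\end{equation}
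where the first factors of the omitted terms have depths of height at
least 2. For simple $\g$, on the components of $V\ot V$ with highest
weight $\nu$,
\begin{equation}
M^2=t^2q^{\Cas(\nu)-\Cas(2\mu)},\qquad \Cas(\nu)=(\nu,\nu+2\rho)\,.
\label{cas}
\end{equation}
Finally, the vectors of $V$ whose depth is supported on a set $J$ of
nodes span an irreducible module $V_J$ over the subalgebra attached to
$J$. We call it a {\em face} of $V$. Covariant operators preserve
$V_J\ot V_J$, and $M$ restricts to a multiple of the braid matrix of
$V_J$.

Regard $x$ and $dx$ as rows of generators labelled by a basis of $V$. The
Wess-Zumino complex $\Omega=\Omega(M)$ has the relations
\begin{equation}
\left\{\begin{array}{l}
x_1\,x_2\,w=0\quad\mbox{for }w\in\ker(1+M)\,,\\
x_1\,dx_2=dx_1\,x_2\,M\,,\\
dx_1\,dx_2\,(1+M)=0\,.
\end{array}\right. \label{wz}
\end{equation}
They are covariant, and they are preserved by the graded derivation $d$
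with $d^2=0$.

\medskip\noindent
{\bf Theorem 1.} {\it The complex $\Omega(M)$ has a coaddition if and
only if $\g$ acts on $V$ as $sl_m\oplus sl_n$ on $\CC^m\ot\CC^n$
$(m\ge2,\ n\ge1)$ and $M=RS$, where $R$ and $S$ are multiples of the
braid matrices of the two factors obeying one and the same Hecke
condition
\begin{equation}
R-\ov R=S-\ov S=q-q^{-1}\equiv\lambda\,. \label{hecke}
\end{equation}
Here $q$ is the parameter of $sl_m$, and $S$ is a number if $n=1$. In
this case there are exactly four braidings, namely
\begin{equation}
\left\{\begin{array}{l}
x_1'\,x_2=x_1\,x_2'\,\ov R\,\ov S\,,\\
x_1'\,dx_2=dx_1\,x_2'\,\ov R\,S\,,\\
dx_1'\,x_2=x_1\,dx_2'\,\ov R\,\ov S-\lambda\,dx_1\,x_2'\,\ov R\,,\\
dx_1'\,dx_2=-dx_1\,dx_2'\,\ov R\,S\,,
\end{array}\right. \label{main}
\end{equation}
the braiding obtained by $R\leftrightarrow S$, and the inverses of these
two. Each of them makes $\Omega(M)$ a differential braided Hopf algebra.}
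\medskip

The eigenvalue of $S$ on $v\ot v$ is $q$ for the bosonic matrices and
$-q^{-1}$ for the fermionic ones. For $n=1$ the braidings are those
of~\cite{IV}. The theorem excludes, for example, the vector
representations of $so_N$ ($N=3$ and $N\ge5$) and of $sp_{2n}$ ($n\ge2$),
all higher spins of $sl_2$, and every representation of an exceptional
algebra.

\vspace{.3cm}

{\bf 3.} We begin by turning $\alpha$)--$\gamma$) into matrix equations.
The Ansatz and the linear conditions below follow Vladimirov~\cite{Vl}.
By $\alpha$), $\Psi$ is determined by six covariant operators:
\begin{equation}
\left\{\begin{array}{l}
x_1'\,x_2=x_1\,x_2'\,A\,,\\
x_1'\,dx_2=dx_1\,x_2'\,B+x_1\,dx_2'\,C\,,\\
dx_1'\,x_2=x_1\,dx_2'\,D+dx_1\,x_2'\,E\,,\\
dx_1'\,dx_2=-dx_1\,dx_2'\,F\,.
\end{array}\right. \label{ans}
\end{equation}
Apply $\Delta$ to the second line of (\ref{wz}), and apply $\gamma$) to
$x_1x_2$ and to $x_1dx_2$. The components in $W\ot W$ give
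\begin{equation}
1+C=DM\,,\qquad B=(1+E)M\,, \label{lin1}
\end{equation}
\begin{equation}
A=B+E=C+D\,,\qquad F=B-C\,. \label{lin2}
\end{equation}
If $d$ is a morphism of the braided category, as it is in~\cite{BD}, then
$C=E=0$ and these equations force $M^2=1$. This is why that framework
does not cover our problem.

Next, move $x_3$ to the left in $(x_1'\,dx_2'-dx_1'\,x_2'\,M_1)\,x_3=0$.
The monomials $x_1\,dx_2'\,x_3'$ are linearly independent, and their
coefficient yields
\begin{equation}
M_2A_1D_2+C_1E_2=D_1A_2M_1\,. \label{T}
\end{equation}
On a product of three generators, the $W^{\ot3}$-components of
$(\Delta\ot{\rm id})\Delta$ and $({\rm id}\ot\Delta)\Delta$ are
$$ (1+\Psi_1)(1+\Psi_2+\Psi_2\Psi_1)\quad\mbox{and}\quad
(1+\Psi_2)(1+\Psi_1+\Psi_1\Psi_2)\,. $$
Thus $\beta$) implies $\Psi_1\Psi_2\Psi_1=\Psi_2\Psi_1\Psi_2$. We need only
the blocks $dx\,x\,x\to x\,x\,dx$ and $x\,dx\,x\to dx\,x\,x$ of this
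equation:
\begin{equation}
A_1D_2D_1=D_2D_1A_2\,, \label{Y1}
\end{equation}
\begin{equation}
E_1A_2B_1+B_1E_2C_1=A_2B_1E_2\,. \label{Y2}
\end{equation}

The problem has a {\em mirror symmetry}. Reverse all products, exchange
primed and unprimed letters, and replace $d$ by
$a\mapsto(-1)^{|a|}da$. This preserves $\alpha$)--$\gamma$) and acts by
\begin{equation}
M\to P\ov MP\,,\qquad (A,B,C,D,E,F)\to P\,(A,D,E,B,C,F)\,P\,. \label{mir}
\end{equation}
The coproduct of $U$ becomes the opposite one. In terms of the generators
$e_iK_i^{-1}$, $K_if_i$, $K_i^{-1}$ this is $U_{q^{-1}}(\g)$, and
$P\ov MP$ is a multiple of its braid matrix. So we stay in the same class
of complexes.

Let us now prove the existence part of Theorem~1. It is a direct
extension of the construction of~\cite{Vl} for square matrices (see
also~\cite{MM}). The operators in (\ref{main}) satisfy (\ref{lin1}) and
(\ref{lin2}) by (\ref{hecke}). Write $\Psi=\ov R\,G$, where $G$ does not
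act on the $\CC^m$-indices:
$$ \begin{array}{ll}
x\,x\to x\,x\,\ov S\,,\qquad & dx\,x\to x\,dx\,\ov S-\lambda\,dx\,x\,,\\
x\,dx\to dx\,x\,S\,, & dx\,dx\to-dx\,dx\,S\,.
\end{array} $$
One has $G^{-1}=G+\lambda$. In the equation $G_1G_2G_1=G_2G_1G_2$, the
diagonal blocks on $dx\,x\,x$ and on $dx\,dx\,x$ read
$\ov S_2^{\,2}=1-\lambda\ov S_2$ and $S_1^2=1+\lambda S_1$. Every other
block is either trivial or one of the valid identities
$$ S_1S_2S_1^{\pm1}=S_2^{\pm1}S_1S_2\,,\qquad
\ov S_1\ov S_2S_1^{\pm1}=S_2^{\pm1}\ov S_1\ov S_2\,. $$
Hence $\Psi$ is an invertible solution of the braid relation.

The kernel of $1+\Psi$ is exactly the space of relations (\ref{wz}). On
$x\,x$ this is clear. On $dx\,dx$ it says
$\ker(R-S)={\rm Im}(1+RS)$, which holds because $R$ and $S$ commute and
are diagonalizable with eigenvalues in $\{q,-q^{-1}\}$. In the mixed
sector, (\ref{lin1}) shows that $x_1dx_2\,a+dx_1x_2\,b$ is sent to
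$$ \bigl(x_1dx_2\,\ov M+dx_1x_2\,(1+E)\bigr)(Ma+b)\,, $$
which vanishes just when $b=-Ma$.

The tensor algebra of $W$ is a braided Hopf algebra with primitive
generators~\cite{Maj-add}. The space $\ker(1+\Psi)$ consists of primitive
elements. By the braid relation, it is preserved when a generator is
moved across it from either side. Therefore the quotient $\Omega(M)$ is a
braided Hopf algebra. By (\ref{lin2}), $d$ respects the relations
(\ref{ans}), so it is a graded derivation of $\Omega\ot\Omega$. Then
$\gamma$) holds because it holds on generators.

The same argument applies after $R\leftrightarrow S$. It also applies to
the inverses, since $\Psi^{-1}$ obeys the braid relation, commutes with
$d$, and has $\ker(1+\Psi^{-1})=\ker(1+\Psi)$. The four braidings are
distinct: for them the pair $(C,E)$ equals $(0,-\lambda\ov R)$,
$(0,-\lambda\ov S)$, $(\lambda R,0)$ and $(\lambda S,0)$.

\vspace{.3cm}

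{\bf 4.} The converse rests on three lemmas. The idea is to examine a
covariant operator $X\ne0$ where it first appears. Let $\beta$ be minimal
among the depths at which $X$ does not vanish. The image $\LL$ of $X$ at
depth $\beta$ will be called a {\em leading space} of $X$. A vector is
{\em singular} if all the $e_k$ annihilate it.

\medskip\noindent
{\bf Lemma 1.} {\it {\rm(a)} A leading space consists of singular
vectors. At depth $\beta$ in $V^{\ot3}$, the images of $X_1$ and $X_2$
are $\LL\ot v$ and $v\ot\LL$.

{\rm(b)} Expand a singular vector $z\ne0$ of nonzero depth according to
the depth of its second factor:
\begin{equation}
z=w\ot v+\sum_{i\ {\rm marked}}a_i\ot f_iv+\dots \label{exp}
\end{equation}
Then $w\ne0$, and for some marked $i$ both $a_i$ and $e_iw$ are nonzero.
The same holds with the tensor factors interchanged.}

\medskip\noindent
{\it Proof.} Part (a) follows from the minimality of $\beta$. In (b),
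take the terms of $z$ whose second factors have a minimal depth, written
with independent first factors. The equations $e_kz=0$ show that these
second factors are singular, so $w\ne0$. The component of $e_kz=0$ in
$V\ot v$ shows that $e_kw=0$ for unmarked $k$, and that $e_kw$ is a
nonzero multiple of $a_k$ for marked $k$. Since $w$ has nonzero depth, it
is not singular. \fin

For a marked node $i$, the singular vectors of depth $\alpha_i$ are the
multiples of
$$ z_i=v\ot f_iv-p_i\,f_iv\ot v\,. $$
Denote by $X^{(0)}$ and $X^{(i)}$ the eigenvalues of a covariant $X$ on
$v\ot v$ and on $z_i$. From (\ref{tri}),
\begin{equation}
Q(f_iv\ot v)=p_i\,v\ot f_iv+(1-p_i^2)\,f_iv\ot v\,,\qquad
M^{(i)}=-t\,p_i^{-2}. \label{one}
\end{equation}
In particular $M^2\ne1$. We call $X$ {\em active at} $i$ if
$X^{(i)}\ne X^{(0)}$. We write $X\sim Y$ if
$X^{(i)}/X^{(0)}=Y^{(i)}/Y^{(0)}$.

\medskip\noindent
{\bf Lemma 2.} {\it Fix a marked node $i$ and covariant $X,Y$ with
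$X^{(0)}Y^{(0)}\ne0$.

{\rm(a)} If $X$ is active at $i$, both of its off-diagonal matrix
elements between $v\ot f_iv$ and $f_iv\ot v$ are nonzero. If $Y$ is
active as well, then $X_1Y_2\ne Y_2X_1$.

{\rm(b)} If $M_2X_1(v\ot z_i)\in\CC\,z_i\ot v$, then $X\sim M$.

{\rm(c)} If $X$ is active at $i$ and $X_1Y_2Y_1=Y_2Y_1X_2$, then
$Y\sim M$ or $Y\sim\ov M$.}

\medskip\noindent
{\it Proof.} Put $p=p_i$. At depths $0$ and $\alpha_i$ we may rescale so
that $X=1+\chi\Pi$ and $Y=1+\eta\Pi$, where $\Pi$ is the covariant
projector onto $z_i$. It kills $v\ot v$ and $f_i(v\ot v)$, so
$$ \Pi(v\ot f_iv)=\frac{z_i}{1+p^2}\,,\qquad
\Pi(f_iv\ot v)=-\frac{p\,z_i}{1+p^2}\,. $$
Let $y_1=z_i\ot v$, $y_2=v\ot z_i$ and $s=-p/(1+p^2)$. Then
$\Pi_1y_2=sy_1$ and $\Pi_2y_1=sy_2$. Hence
$[\Pi_1,\Pi_2]\,y_1=s^2y_1-sy_2\ne0$, and (a) follows. Further,
$$ Y_2X_1\,y_2=\chi s\,y_1+(1+\eta+\chi\eta s^2)\,y_2\,. $$
The roots of $1+\eta+\eta^2s^2$ are $-1-p^{-2}$ and $-1-p^2$, and they
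correspond to $M$ and $\ov M$. In (b) we have $\eta=-1-p^{-2}$, so the
coefficient of $y_2$ vanishes only for $\chi=\eta$. In (c) the vector
$Y_2Y_1y_2$ lies in the $X^{(i)}$-eigenspace of $X_1$, which at this depth
is $\CC y_1$. Hence $\eta$ is one of the two roots. \fin

The third lemma is a form of the familiar fact that the Hecke condition
singles out the linear groups.

\medskip\noindent
{\bf Lemma 3.} {\it If $M$ has at most two eigenvalues, then $\g$ acts on
$V$ as $sl(V)$.}

\medskip\noindent
{\it Proof.} If marked nodes $i,j$ belonged to different simple factors,
$M/t$ would have the eigenvalues $1$, $-p_i^{-2}$, $-p_j^{-2}$ and
$p_i^{-2}p_j^{-2}$. At least three of these are distinct. So we may take
$\g$ simple.

By Lemma~1(b), every highest weight $\nu\ne2\mu$ of $V\ot V$ satisfies
$\nu\le2\mu-\alpha_i$ for some marked $i$. The function $\Cas$ is strictly
increasing on dominant weights for this order. By (\ref{cas}), the only
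highest weights are therefore $2\mu$ and the $2\mu-\alpha_i$, and $\Cas$
takes a common value on the latter. For the classical module the first
component is symmetric and the others are antisymmetric. Hence the split
Casimir element of $\g\ot\g$ acts as $a+bP$ with $b\ne0$. As an element of
${\rm End}\,V\ot{\rm End}\,V$, the permutation has tensor rank
$(\dim V)^2$. Thus $\dim\g+1\ge(\dim V)^2$. \fin

\vspace{.3cm}

{\bf 5.} Now let $\Psi$ be an arbitrary coaddition. We claim that it is
triangular, that is, $C=0$ or $E=0$.

On $v\ot v\ot v$, eq.(\ref{T}) gives $C^{(0)}E^{(0)}=0$. In view of
(\ref{mir}), it suffices to show that
\begin{equation}
C^{(0)}=0\quad\Longrightarrow\quad C=0\,. \label{imp}
\end{equation}
Let $C^{(0)}=0$, so that $A^{(0)}=D^{(0)}=1/t$. Suppose that $C$ has a
leading space $\LL$, of depth $\beta\ne0$. Substitute $D=(1+C)\ov M$ into
(\ref{T}). By (\ref{nat}) we have $M_2A_1\ov M_2=\ov M_1A_2M_1$, and there
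remains
$$ M_2A_1C_2\ov M_2=C_1\,(\ov M_1A_2M_1-E_2)\,. $$
Comparing the images at depth $\beta$, we obtain
\begin{equation}
M_2A_1\,(v\ot\LL)\subset\LL\ot v\,. \label{inc}
\end{equation}

Suppose first that $\beta=\alpha_i$; the node $i$ is then marked.
Lemma~2(b) gives $A\sim M$, so $A$ is active at $i$. By (\ref{Y1}) and
Lemma~2(c), $D^{(i)}$ equals $A^{(i)}$ or $1/M^{(i)}$. But $C=A-D=DM-1$,
so in both cases $C^{(i)}=0$. This is a contradiction.

Suppose now that $\beta$ has height at least 2, and take $0\ne z\in\LL$.
Since $A=\ov M+C(1+\ov M)$, eq.(\ref{inc}) implies
$$ Q_1(v\ot z)=\tilde z\ot v+Q_2(\hat z\ot v)
\qquad\mbox{for some }\tilde z,\hat z\in\LL\,. $$
Let $v\ot w$, $v\ot\tilde w$, $v\ot\hat w$ be the components of
$z,\tilde z,\hat z$ in $v\ot V$. Keeping only the terms with first factor
$v$, we find from (\ref{tri})
$$ v\ot w=\tilde w\ot v+Q(\hat w\ot v)\,. $$
The component in $v\ot V$ shows that $w$ is a nonzero multiple of
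$\hat w$. The components in $f_iv\ot V$ show that $e_i\hat w=0$ for all
marked $i$. This contradicts Lemma~1(b), and (\ref{imp}) is proved.

\vspace{.3cm}

{\bf 6.} It remains to find the triangular braidings. The condition on
$M$ in Theorem~1 is invariant under (\ref{mir}), so we assume $C=0$. Then
$E^{(0)}\ne0$, for otherwise the mirror image of (\ref{imp}) would give
$E=0$ and $M^2=1$. By (\ref{lin1}) and (\ref{lin2}),
$$ A=D=\ov M\,,\qquad B=F=\ov M-E\,,\qquad E\,(1+M)=\ov M-M\,. $$
So $\Psi$ is determined by $E$. With the help of (\ref{nat}),
eq.(\ref{Y2}) becomes $E_1\ov M_2E_1=\ov M_2E_1E_2$. Multiply this by
$M_1M_2$ from the left and use (\ref{nat}) once more. In terms of $Z=ME$
we arrive at
\begin{equation}
Z_1E_2=E_2Z_1\,, \label{com}
\end{equation}
\begin{equation}
(Z+M-1)(1+M)=0\,. \label{quad}
\end{equation}
Both equations survive restriction to any face of $V$.

At a marked node, $E$ and $Z$ cannot both be active, by (\ref{com}) and
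Lemma~2(a). One of them is active, because $M$ is. Accordingly, the marked
nodes split into {\em $E$-nodes} and {\em $Z$-nodes}.

\medskip\noindent
{\bf Lemma 4.} {\it Let $\LL$ be a leading space of a polynomial in $Z$.
Then $a_i=0$ in {\rm(\ref{exp})} for every $z\in\LL$ and every $E$-node
$i$. The same holds with $E\leftrightarrow Z$ and the tensor factors
interchanged.}

\medskip\noindent
{\it Proof.} By (\ref{com}) and Lemma~1(a), $E_2(z\ot v)\in\LL\ot v$. By
Lemma~2(a), the component of this vector in $V\ot v\ot f_iv$ is a nonzero
multiple of $a_i\ot v\ot f_iv$. For the second statement, use
$Z_1(v\ot z)\in v\ot\LL$ in the same way. \fin

We distinguish three cases.

\medskip
{\it (i) All marked nodes are of one kind.} If they are $E$-nodes, then
Lemmas~4 and~1(b) show that $Z-Z^{(0)}$ has no leading space, so $Z$ is a
number. If they are $Z$-nodes, $E$ is a number for the same reason. Either
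way (\ref{quad}) is a quadratic equation for $M$, with $-1$ as a root. By
Lemma~3, $V$ is the vector representation of $sl_m$, with a single marked
node $i$ and $\mu_i=1$. One of the eigenvalues $t$, $-tq_i^{-2}$ equals
$-1$. Thus $M=c_iR$, where $R$ has the eigenvalues $q_i,-q_i^{-1}$ and
$$ t=q_i^2\,,\ \ c_i=q_i\qquad\mbox{or}\qquad
t=-1\,,\ \ c_i=-q_i^{-1}\,. $$
The other eigenvalue of $M$ is $c_i^2$, and (\ref{quad}) gives
\begin{equation}
Z=1-c_i^2\ \ \mbox{for an $E$-node},\qquad
E=c_i^{-2}-1\ \ \mbox{for a $Z$-node}. \label{val}
\end{equation}
This is the case $n=1$, $S=c_i$ of the theorem, with at most two
possibilities for $E$.

\medskip
Now let both kinds be present. Apply (i) to the face obtained by deleting
all $Z$-nodes, and to the face obtained by deleting all $E$-nodes. We see
that there is exactly one $E$-node $i$ and exactly one $Z$-node $j$, with
$\mu_i=\mu_j=1$. Since $Z^{(0)}=tE^{(0)}$, eq.(\ref{val}) leaves two
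options:
\begin{equation}
t=q_i^2=q_j^2\qquad\mbox{or}\qquad t=-1\,,\ \ q_i^2q_j^2=1\,. \label{opt}
\end{equation}

{\it (ii) The nodes $i$ and $j$ belong to the same simple factor.} We show
that this cannot happen. The second option in (\ref{opt}) would make the
parameter a root of unity. The first one forces $\alpha_i$ and $\alpha_j$
to have equal lengths. The chain joining $i$ to $j$ is therefore of type
$A_r$, $r\ge2$. We pass to the corresponding face, which is the adjoint
representation of $sl_{r+1}$. Write $q=q_i$, and let $\theta$ be the
highest root.

A depth smaller than $\theta$ omits a node of the chain. It therefore
belongs to a face which is a vector representation or a product of two
such. So the singular vectors below depth $\theta$ have the depths $0$,
$\alpha_i$, $\alpha_j$ and, if $r\ge3$, $\alpha_i+\alpha_j$. By
(\ref{val}), $Z=1-q^2$ on the first two and $Z=1-q^{-2}$ on the third. On
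the fourth $M=q^{-2}$, and (\ref{quad}) gives $Z=1-q^{-2}$ again. Hence
$$ X=(Z-1+q^2)(Z-1+q^{-2}) $$
vanishes at all depths smaller than $\theta$.

The adjoint representation occurs twice in its own square, so the singular
vectors of depth $\theta$ form a plane. We have $\Cas(\theta)=2r+2$ and
$\Cas(2\theta)=4r+8$, whence $M^2=q^{-2r-2}$ on this plane. There $1+M$ is
invertible, so $Z=1-M$, and $X=(q^2-M)(q^{-2}-M)$ is invertible because
$r\ge2$. The plane is thus a leading space of $X$. By Lemmas~4 and~1(b),
the map $z\mapsto a_j$ is injective on it. But $a_j$ lies in the root space
of $\alpha_j$, which is one-dimensional. This is a contradiction.

\medskip
{\it (iii) The nodes $i$ and $j$ belong to different simple factors.} Then
$V=\CC^m\ot\CC^n$ by (i). Write $M=RS$, where $R$ belongs to the factor
containing $i$ and has the eigenvalues $q_i,-q_i^{-1}$. The eigenvalues of
$S$ are $t/q_i=c_i$ and $-t/(q_iq_j^2)$. For both options in (\ref{opt})
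they are $q_i$ and $-q_i^{-1}$ in some order. This proves (\ref{hecke}).

The module $V\ot V$ has four irreducible components, with singular vectors
of depths $0$, $\alpha_i$, $\alpha_j$ and $\alpha_i+\alpha_j$. By
(\ref{val}), $Z=-\lambda S$ on the first three. Hence
$Z=-\lambda S+\sigma\Pi$, where $\sigma$ is a number and $\Pi$ is the
product of the $q$-antisymmetrizers of the two factors. Take the matrix
element of (\ref{com}) leading from $f_jv\ot v\ot f_iv$ to
$f_iv\ot f_jv\ot v$. For $E_2Z_1$ it is zero, since the first factor stays
in the span of $v$ and $f_jv$. For $Z_1E_2$ it is a nonzero multiple of
$\sigma$. Indeed, $S$ does not contribute, whereas the relevant
off-diagonal elements of $E$ and of the two antisymmetrizers are nonzero.
Thus $\sigma=0$ and $E=-\lambda\ov R$.

\medskip
In case (iii) the $E$-node may belong to either factor. So we always have
at most two braidings with $C=0$ and, by (\ref{mir}), at most two with
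$E=0$. Four were exhibited in Section~3, and Theorem~1 is proved.

Note that the necessity proof used only the second line of (\ref{wz}) and
the linear independence of the monomials $dx_1x_2$. The obstruction
therefore persists if one changes the homogeneous relations among the
coordinates or among the differentials.

\vspace{.3cm}

{\bf 7.} One may hope that at least the algebra of the differentials
remains a braided Hopf algebra. We now show that for the spaces coming
from flag manifolds it cannot be a Nichols algebra. The tool is the
following rigidity theorem. For $sl_2$ a statement of this kind is due to
Bytsko~\cite{By}.

\medskip\noindent
{\bf Theorem 2.} {\it Let $V$ have a single marked node $i$. Let $F$ be a
covariant solution of $F_1F_2F_1=F_2F_1F_2$ which commutes with $M$, is
active at $i$, and has $F^{(0)}\ne0$. Then $F$ is a multiple of $M$ or of
$\ov M$.}

\medskip\noindent
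{\it Proof.} Normalize $F^{(0)}=1$. By Lemma~2(c), $F\sim M$ or
$F\sim\ov M$. Replacing $F,M$ by $PFP,P\ov MP$ if necessary, we may assume
that $X=F-Q$ vanishes at depths $0$ and $\alpha_i$. Suppose that $X$ has a
leading space $\LL$. Its depth $\beta$ has height at least 2, and we work
at this depth. By (\ref{nat}), the braid relation for $F$ reduces to
\begin{equation}
F_1X_2F_1+X_1Q_2X_1=F_2X_1F_2+X_2Q_1X_2\,. \label{def}
\end{equation}

Call $a\ot b$ {\em split} if both $a$ and $b$ have nonzero depth. Modulo
the image of $f_k$, the vectors $v\ot f_kb$ and $f_ka\ot v$ of depth
$\beta$ are multiples of split vectors. Moreover, $X$ vanishes on that
image by the minimality of $\beta$. Hence $\LL$ is spanned by the vectors
$z=X(a\ot b)$ with $a\ot b$ split. Apply (\ref{def}) to $a\ot v\ot b$. This
vector is killed by $X_1$ and $X_2$, so (\ref{tri}) gives
$\kappa_aF_1(v\ot z)=\kappa_bF_2(z\ot v)$. Consequently
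\begin{equation}
F_1(v\ot\LL)=F_2(\LL\ot v)\equiv{\cal Y}\,. \label{Y}
\end{equation}

By Lemma~1(b), each nonzero $z\in\LL$ has a nonzero split component
$a_i\ot f_iv$. Then $F_1(v\ot z)$ contains a nonzero multiple of
$a_i\ot v\ot f_iv$, and no such term occurs in $\LL\ot v$ or $v\ot\LL$.
Likewise, the term $a_i\ot f_iv\ot v$ of $z\ot v$ does not occur in
$v\ot\LL$. So the sum ${\cal Y}+\LL\ot v+v\ot\LL$ is direct. The part of
(\ref{def}) in the last summand gives $X_2Q_1(v\ot\LL)=0$.

Since $X$ commutes with $Q$, we have $Q\LL=\LL$. For $z\in\LL$ it follows
that
$$ Q_1Q_2X_1(v\ot z)=X_2Q_1(v\ot Qz)=0\,. $$
Thus $X_1(v\ot\LL)=0$, and
${\cal Y}=Q_1(v\ot\LL)\subset V\ot v\ot V$. On the other hand, by
(\ref{one}), $F_2(z\ot v)$ contains the term
$(1-p_i^2)\,a_i\ot f_iv\ot v$. This contradicts (\ref{Y}), so $X=0$. \fin

Consider the Heckenberger-Kolb calculus on an irreducible quantum flag
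manifold. Its holomorphic or antiholomorphic cotangent space $V$ is an
irreducible module over the quantized Levi subalgebra. It generates a
quantum exterior algebra whose part of degree two has the character of the
classical $\Lambda^2V$~\cite{HK,KT}. Krutov, \'O~Buachalla and
Strung~\cite{KOS} proved that for the Grassmannians this exterior algebra
is, as a comodule algebra over the quantum Levi subgroup, the Nichols
algebra of a Yetter-Drinfeld structure on $V$. They conjectured that the
result extends to all irreducible flag manifolds, and pointed out the
relevance of Hecke braidings in the remaining cases.

\medskip\noindent
{\bf Corollary.} {\it For an irreducible quantum flag manifold which is
not a Grassmannian, the quantum exterior algebra of $V$ is not covariantly
isomorphic to the Nichols algebra of any covariant braiding on $V$. In
particular, the conjecture of~{\rm\cite{KOS}} fails in all these cases.}

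\medskip\noindent
{\it Proof.} Let $\g$ be the semisimple part of the Levi subalgebra. Up to
duality, the pair $(\g,V)$ is one of
$$ (so_N,\CC^N),\ N\ge3,\ N\ne4;\qquad (sl_n,S^2\CC^n),\ n\ge2; $$
$$ (sl_n,\Lambda^2\CC^n),\ n\ge4;\qquad (so_{10},{\bf16});\qquad
(E_6,{\bf27}). $$
In each case $\g\ne sl(V)$ and there is one marked node $i$. Furthermore,
$\Lambda^2V$ is irreducible with highest weight $2\mu-\alpha_i$, and it
occurs once in $V\ot V$. Let $\Pi$ be the covariant projector onto this
component.

The Nichols algebra of a braiding $-F$ has $(V\ot V)/\ker(1-F)$ as its
part of degree two. A covariant isomorphism preserves the degree, which is
measured by the centre of the Levi subgroup. So it can exist only if
$F=1+\chi\Pi$ with $\chi\ne0$. Theorem~2 applies to this $F$ and shows that
$M$ has two eigenvalues. This contradicts Lemma~3. Finally,
Yetter-Drinfeld braidings are comodule maps, so they are covariant. \fin

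\vspace{.3cm}

{\bf 8.} We have found all additive differential bialgebras attached to
the irreducible representations of Drinfeld-Jimbo quantum groups. Within
this class the Hecke condition of~\cite{IV,Vl} cannot be dropped: the
$R$-matrix must be a product of two Hecke matrices with a common
$\lambda$, one of which may be a number. Four-dimensional Euclidean space
owes its coaddition to the splitting $so_4=sl_2\oplus sl_2$.

The conditions $\alpha$)--$\gamma$) are identities between morphisms of
$U$-modules, and a Drinfeld twist does not affect them. Theorem~1
therefore carries over to twisted complexes, with covariance understood
for the twisted quantum group. This includes the multiparameter
deformations, and the twist which turns $q$-Euclidean space into
$q$-Minkowski space~\cite{Maj-Wick}. Our arguments do not cover roots of
unity, reducible representations, noncovariant braidings, or solutions of
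the Yang-Baxter equation of other origin.

\end{document}
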